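\documentclass{amsart}
\usepackage{amssymb,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^n}
\newcommand{\Pm}{\mathcal P^-}
\newcommand{\Pp}{\mathcal P^+}
\newcommand{\PP}{\mathbf P}
\newcommand{\II}{\tilde{\mathbf I}}
\newcommand{\XX}{\mathcal X}
\newcommand{\KK}{\mathcal K}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nE}{n_{\mathrm E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}

\title{The optimal gradient potential for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
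We bound the gradient of solutions to fully nonlinear elliptic equations pointwise by a potential built on an explicit endpoint Lorentz norm, and we show that no weaker rearrangement invariant norm can be used.
\end{abstract}

\maketitle

\section{Introduction}
This paper determines which potentials of $f$ control the gradient of solutions to
\begin{equation}\label{eq}
F(x,D^2u)=f
\end{equation}
in an open set $\Omega\subset\R^n$, $n\ge2$. For the Poisson equation the Riesz potential does so:
\begin{equation}\label{riesz}
|Du(x)|\le c\,\mathbf I_1^f(x,r)+c\fint_{B_r(x)}|Du|\,dy,\qquad
\mathbf I_1^f(x,r):=\int_0^r\fint_{B_\varrho(x)}|f|\,dy\,d\varrho .
\end{equation}
We shall see that \eqref{riesz} fails for every homogeneous equation that is not a linear one in disguise, and we shall find its best substitute.

We work in the setting of Daskalopoulos, Kuusi and Mingione \cite{DKM}. The operator $F$ is measurable in $x$, satisfies $F(x,0)=0$, and
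\begin{equation}\label{ell}
\Pm(X-Y)\le F(x,X)-F(x,Y)\le\Pp(X-Y)
\end{equation}
for all symmetric matrices $X,Y\in\mathcal S(n)$. Here $\Pm(X)=\lambda\tr X^+-\Lambda\tr X^-$ and $\Pp(X)=-\Pm(-X)$ are Pucci's operators. We assume $K:=\Lambda/\lambda>1$, since $K=1$ gives the Poisson equation. The dependence on $x$ is measured by
\[
\omega(R):=\sup_{B_\varrho\subset\Omega,\ \varrho\le R}\ \sup_{Y\ne0}\ \fint_{B_\varrho}\frac{|F(x,Y)-(F(\cdot,Y))_{B_\varrho}|}{|Y|}\,dx .
\]
Let $\nE\in[n/2,n)$ be the exponent of Escauriaza \cite{E}, above which the maximum principle with $L^p$ data and the theory of $L^p$-viscosity solutions \cite{CCKS} are available. It is proved in \cite{DKM} that if $p>\nE$, $q>n$ and $\omega(r)$ is small, then
\begin{equation}\label{dkm}
\begin{gathered}
|Du(x)|\le c\,\II_p^f(x,r)+c\Big(\fint_{B_r(x)}|Du|^q\,dy\Big)^{1/q},\\
\II_p^f(x,r):=\int_0^r\Big(\fint_{B_\varrho(x)}|f|^p\,dy\Big)^{1/p}d\varrho .
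\end{gathered}
\end{equation}
Moreover, $Du$ is continuous when $\II_p^f(x,r)\to0$ uniformly as $r\to0$, and hence when $f\in L(n,1)$. For extensions to other classes of equations see for instance \cite{PW,KL}.

The best value of $\nE$ has been found only recently. For $\tau>0$ and $0\le m\le n$ consider the Krawtchouk polynomials
\[
\KK_m(t;\tau):=\sum_{j=0}^m\binom tj\binom mj\binom nj^{-1}(-1-\tau)^j .
\]
For $1\le m\le n-1$ let $\tau_m:=(n-m)/(mK)$, let $\xi_m$ be the smallest zero of $\KK_m(\cdot\,;\tau_m)$, and put
\begin{equation}\label{pstar}
p_*=p_*(n,K):=\max_{1\le m\le n-1}\xi_m\in(1,n).
\end{equation}
One has $\xi_1=nK/(K+n-1)$, and $p_*=\xi_1$ for $n=2,3$. In every dimension $p_*\to1$ as $K\to1$. Chen, Trudinger and Wang \cite{CTW} proved that the maximum principle with $L^p$ data holds when $p$ exceeds $n/2$ and the numbers \eqref{pstar} of all dimensions up to $n$, and that it fails below this threshold. In particular $\nE\ge\max\{n/2,p_*\}$. The planar case is due to Astala, Iwaniec and Martin \cite{AIM}. Pucci's original conjecture, where the trace is normalized, is settled in \cite{CTW} and by Hung and Wu \cite{HW}, and a weighted endpoint version in the plane is in \cite{MTY}. Thus, even with the best $\nE$, estimate \eqref{dkm} covers only $p>\max\{n/2,p_*\}$.

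We show that the restriction $p>n/2$ is irrelevant for the gradient, and that the endpoint $p_*$ is reached in the Lorentz scale. For a ball $B$ define
\[
[f]_B:=\int_0^\infty\Big(\frac{|\{y\in B:|f(y)|>t\}|}{|B|}\Big)^{1/p_*}dt,
\qquad
\PP^f(x,r):=\int_0^r[f]_{B_\varrho(x)}\,d\varrho ,
\]
where $f$ is extended by zero outside $\Omega$. So $[f]_B$ is the averaged norm of $L(p_*,1)$. We have $\PP^f\le c(p,p_*)\,\II_p^f$ for every $p>p_*$, and the value $p_*=1$ would give exactly $\mathbf I_1^f$.

When $p_*<n/2$, data in $L(p_*,1)$ can produce unbounded solutions, so we enlarge the class of solutions. Let $f\in L(p_*,1)$ locally. We call $u\in L^1_\loc(\Omega)$ a \emph{solution} of \eqref{eq} if, on each ball $B\Subset\Omega$, it is the $L^1(B)$-limit of $L^p$-viscosity solutions of $F(x,D^2u_j)=f_j$, where $p>\nE$, $f_j\in L^p(B)$ and $[f_j-f]_B\to0$. This includes all the solutions considered in \cite{DKM}. For existence see Remark \ref{exist}.

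\begin{theorem}[Endpoint gradient potential estimate]\label{main}
There are $\theta\in(0,1)$ and $c\ge1$, depending only on $n,\lambda,\Lambda$, with the following property. Let $\omega(R)\le\theta$ and let $u$ be a solution of \eqref{eq}. Then $u\in W^{1,1}_\loc(\Omega)$. If $B_r(x)\Subset\Omega$, $r\le R$ and $\PP^f(x,r)<\infty$, then $x$ is a Lebesgue point of $Du$ and
\begin{equation}\label{mainest}
|Du(x)|\le c\,\PP^f(x,r)+\frac cr\fint_{B_r(x)}|u-(u)_{B_r(x)}|\,dy .
\end{equation}
\end{theorem}

By Poincar\'e's inequality the last term is at most $c\fint_{B_r(x)}|Du|\,dy$, as in \eqref{riesz}. In particular \eqref{dkm} holds for every $p>p_*$ and with $q=1$.

\begin{theorem}[Continuity criterion]\label{cont}
Under the assumptions of Theorem \ref{main}, suppose that $\PP^f(x,r)\to0$ as $r\to0$, locally uniformly in $x$. Then $Du$ is continuous. If $B_r(x)\Subset\Omega$, $r\le R$ and $|x-y|\le r/2$, then
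\begin{equation}\label{modulus}
|Du(x)-Du(y)|\le c\Big(\frac{|x-y|}r\Big)^\alpha\fint_{B_r(x)}|Du|\,dz+c\,\PP^f(x,r)+c\,\PP^f(y,r),
\end{equation}
where $c$ and $\alpha>0$ depend only on $n,\lambda,\Lambda$.
\end{theorem}

This contains the $L(n,1)$ criterion of \cite{DKM}, because $\PP^f(x,r)\le c\|f\|_{L(n,1)(B_r(x))}$ by Lemma \ref{mapping} below.

We next show that the potential cannot be improved. Let $\XX$ be a rearrangement invariant Banach function space on $(0,1)$, see \cite{BS}. For a set $B$ of finite positive measure let $\|f\|_{\XX,B}$ be the $\XX$-norm of $s\mapsto(f1_B)^*(|B|s)$, where $*$ denotes the decreasing rearrangement.

\begin{theorem}[Optimality]\label{opt}
Let $F=\Pm$ and $1\le q<\infty$.

\textup{(i)} There is a constant $c$ such that
\begin{equation}\label{Xest}
|Du(0)|\le c\int_0^1\|F(D^2u)\|_{\XX,B_t(0)}\,dt+c\Big(\fint_{B_1}|Du|^q\,dy\Big)^{1/q}
\end{equation}
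for all $u\in C^{1,1}(\overline{B_1})$ if and only if $\XX\subset L(p_*,1)$.

\textup{(ii)} There is a compactly supported $u\in\bigcap_{p<n}W^{2,p}(B_1)$ such that $Du$ is unbounded, although $f=F(D^2u)$ satisfies $\sup_x\II_{p_*}^f(x,r)\to0$ as $r\to0$.
\end{theorem}

Hence \eqref{dkm}, and the continuity criterion based on $\II_p^f$, hold for the class \eqref{ell} exactly when $p>p_*$. This is a statement about the whole class. A particular operator may admit a smaller potential, and we do not find the best one for each $F$. We can, however, decide when the Riesz potential works.

\begin{theorem}[Rigidity of the Riesz estimate]\label{rigid}
Let $F$ be independent of $x$ and positively homogeneous of degree one. Then \eqref{riesz} holds in $B_1(0)$, with some $c$, for all $u\in C^{1,1}(\overline{B_1})$ and $f=F(D^2u)$, if and only if $\{F=0\}$ is a hyperplane of $\mathcal S(n)$.
\end{theorem}

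Finally, the Lorentz and BMO results of \cite{DKM} extend down to $p_*$.

\begin{theorem}\label{spaces}
Under the assumptions of Theorem \ref{main}, the following hold locally in $\Omega$. One always has $Du\in L(np_*/(n-p_*),\infty)$, and
\[
f\in L(q,\gamma)\ \Longrightarrow\ Du\in L\big(nq/(n-q),\gamma\big)\qquad\text{for }p_*<q<n,\ 0<\gamma\le\infty .
\]
If $\varrho[f]_{B_\varrho(x)}$ is bounded, then $Du\in\mathrm{BMO}$. If it tends to zero with $\varrho$, uniformly in $x$, then $Du\in\mathrm{VMO}$.
\end{theorem}

The method also gives an endpoint form of the maximum principle of \cite{CTW}; see Remark \ref{abp}.

Several tools come from earlier work. The integrand $V_q$ of Section \ref{sec:V}, its signs, its integral inequality, its link with Krawtchouk polynomials and its use in an obstacle problem are due to \cite{CTW}. So is the use of diagonal laminates governed by a birth and death matrix. These arguments have antecedents in \cite{Sv,Gu,KT,AFS}. We prove the versions that we need, which are periodic and include the critical exponent. The summation over scales follows \cite{DKM}, and Theorem \ref{rigid} rests on a theorem of Kirchheim and Kristensen \cite{KK}. The main new steps are three. Lemma \ref{comp} is an $L^1$ comparison estimate at the endpoint, valid on both sides of $n/2$. Lemma \ref{sandwich} supplies compactness although solutions are not uniformly bounded. Lemma \ref{lam} superposes laminates so as to detect the second Lorentz index.

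Section 2 contains these lemmas, and Section 3 the proofs of the theorems. After dividing the equation by $\lambda$ we assume $\lambda=1$ and $\Lambda=K$. The letter $c$ denotes constants larger than one that depend only on $n$ and $K$, unless other parameters are in play. We write $(g)_B=\fint_Bg$, $\T=\R^n/\mathbb Z^n$ and $\one=(1,\dots,1)$.

\section{Preliminaries}
We use the following known results.
\begin{itemize}
\item[(A)] Let $B$ be a ball, $p>\nE$ and $g\in L^p(B)$. Each of the equations $\mathcal P^\pm(D^2v)=g$ has a unique solution in $W^{2,p}_\loc(B)\cap C(\overline B)$ vanishing on $\partial B$. If $z\in W^{2,p}_\loc\cap C$ satisfies $\Pp(D^2z)\ge-|g|$ in a bounded open set, then $z$ exceeds its boundary maximum by at most $C\|g\|_{L^p}$. Solutions in $W^{2,p}_\loc$ are $L^p$-viscosity solutions \cite{E,CCKS}.
\item[(B)] Let $z$ be continuous in $B_1$. If $\Pp(D^2z)\ge0$ in the viscosity sense, then $\sup_{B_{3/4}}z\le c\|z\|_{L^1(B_1)}$. If $z\ge0$ and $\Pm(D^2z)\le0$, then $\|z\|_{L^{\eps_0}(B_{1/2})}\le c\inf_{B_{1/2}}z$ for some $\eps_0(n,K)>0$ \cite[Theorem 4.8]{CC}.
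\item[(C)] If $F$ is independent of $x$, viscosity solutions of $F(D^2h)=0$ satisfy $\|h\|_{C^{1,\alpha_0}(B_{1/4})}\le c\|h\|_{L^\infty(B_{1/2})}$ for some $\alpha_0(n,K)>0$ \cite[Corollary 5.7]{CC}.
\item[(D)] The polynomials $\KK_m(\cdot\,;\tau)$ are orthogonal for a binomial distribution on $\{0,\dots,n\}$ and equal $1$ at $0$. Their zeros are simple and lie in $(0,n)$, and zeros of consecutive degrees interlace. There is an integer strictly between any two zeros of the same polynomial \cite[\S\S2.82, 3.3, 3.41]{Sz}.
\end{itemize}

\subsection{A Hessian integrand}\label{sec:V}
Vectors $\mu\in\R^n$ are ordered so that $\mu_1\ge\dots\ge\mu_n$, and symmetric functions of $\mu$ act on matrices through their eigenvalues. Let $\sigma_j$ be the elementary symmetric functions, and let $(\mu|i)$ be $\mu$ with the $i$-th entry deleted. The cone $\Gamma_k=\{\sigma_1,\dots,\sigma_k>0\}$ is convex in $\mathcal S(n)$ and stable under addition of nonnegative matrices, and $\sigma_k=0$ on $\partial\Gamma_k$. If $\mu\in\Gamma_k$ then $(\mu|i)\in\Gamma_{k-1}$; see \cite{CNS}. It follows that $\mu_k>0$ on $\Gamma_k$, and that on $\Gb_k$ we have $\mu_k+\dots+\mu_n\ge0$ and $|\mu_i|\le n\mu_k$ for $i\ge k$.

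For $q\in\R$ and $s>0$ put
\[
N^q_s(\mu):=\sum_{j=0}^n\binom qj\binom nj^{-1}s^{q-j}\sigma_j(\mu-s\one),\qquad
\gamma_q:=\frac{q(q-1)\cdots(q-n)}{n!}.
\]
The same symbol is used in lower dimensions. Differentiation gives
\begin{equation}\label{N1}
\partial_sN^q_s=\gamma_qs^{q-n-1}\prod_{i=1}^n(\mu_i-s),\qquad
\partial_iN^q_s(\mu)=\frac qnN_s^{q-1}(\mu|i);
\end{equation}
in the first formula the sum telescopes. The function $N=N^q_s$ is homogeneous in $(\mu,s)$, symmetric in $\mu$, and affine in each $\mu_i$. Therefore
\begin{equation}\label{N2}
\sum_i\mu_i\partial_iN+s\partial_sN=qN,\qquad
\partial_jN-\partial_iN=(\mu_i-\mu_j)\partial_i\partial_jN .
\end{equation}
If $q\in\{0,\dots,n\}$, then \eqref{N1} gives $N^q_s=\sigma_q/\binom nq$. If $q$ is not an integer, integrating \eqref{N1} and using homogeneity gives
\begin{equation}\label{N3}
N^q_s(\mu)=\gamma_q\sum_{j=0}^n\frac{(-1)^{n-j}\sigma_j(\mu)s^{q-j}}{q-j}.
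\end{equation}

Let $1\le k\le n-1$ and $k\le q<k+1$. On $\Gb_k$ define
\[
V_q(\mu):=N^q_{\mu_k}(\mu)\quad\text{if }\mu_k>0,\qquad V_q(\mu):=0\quad\text{if }\mu_k=0 .
\]
At most $k-1$ entries of $\mu-\mu_k\one$ exceed $c\mu_k$ in size, so
\begin{equation}\label{growth}
|N^a_{\mu_k}(\mu)|\le c|\mu|^{k-1}\mu_k^{a-k+1}\le c|\mu|^a\qquad\text{for }k-1\le a\le k+1 .
\end{equation}
Hence $V_q$ is continuous on $\Gb_k$. It is $q$-homogeneous and depends continuously on $q$. Since $\partial_sN^q_s$ vanishes at $s=\mu_k$, the function $V_q$ is differentiable on $\Gamma_k$, with $\partial_iV_q=\partial_iN^q_s|_{s=\mu_k}$. From the definition we also get
\begin{equation}\label{shift}
\frac d{dt}V_q(\mu+t\one)=qN^{q-1}_{\mu_k+t}(\mu+t\one).
\end{equation}

\begin{lemma}\label{signs}
Let $k<q<k+1$, $\mu\in\Gb_k$ and $\mu_k>0$. Then $N^{q-1}_{\mu_k}(\mu)>0$. If $\mu\in\partial\Gamma_k$, then $V_q(\mu)<0$.
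\end{lemma}

\begin{proof}
For $t>0$ set
\[
\kappa_k(\mu,t):=\begin{cases}\sum_{j<k}\sigma_j(\mu)(-t)^{k-1-j},&t\le\mu_k,\\[2pt]
-\sum_{j\ge k}\sigma_j(\mu)(-t)^{k-1-j},&t\ge\mu_k.\end{cases}
\]
The two expressions differ by $(-t)^{k-1-n}\prod_i(\mu_i-t)$, so they agree at $t=\mu_k$. Termwise integration and \eqref{N3} give
\[
N^{q-1}_{\mu_k}=|\gamma_{q-1}|\int_0^\infty t^{q-k-1}\kappa_k\,dt,\qquad
V_q=|\gamma_q|\int_0^\infty t^{q-k-1}(\sigma_k-t\kappa_k)\,dt .
\]
It therefore suffices to show that $\kappa_k\ge0$, with strict inequality for $t<\mu_k$.

We use induction on $k$. We have $\kappa_1=1$ for $t\le\mu_1$, and $\kappa_1=1-\prod_i(1-\mu_i/t)\ge1-e^{-\sigma_1/t}\ge0$ for $t\ge\mu_1$. Let $k\ge2$. The identity
\[
\kappa_k(\mu,t)=\sigma_{k-1}(\mu|1)+(\mu_1-t)\kappa_{k-1}((\mu|1),t)
\]
settles the range $t\le\mu_1$. For $0<z\le1/\mu_1$ put
\[
y(z):=z^{k-1}\kappa_k(\mu,1/z)=\sum_{j\ge k}(-1)^{j-k}\sigma_jz^j.
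\]
From $\sum_i\mu_i^2\partial_i\sigma_j=\sigma_1\sigma_j-(j+1)\sigma_{j+1}$ we obtain
\[
y'+\sigma_1y=z^{k-1}\Big(k\sigma_k+\sum_i\mu_i^2\,\kappa_{k-1}((\mu|i),1/z)\Big)\ge0 .
\]
As $y(0)=0$, it follows that $y\ge0$.
\end{proof}

\begin{lemma}\label{schur}
Let $k<q<k+1$, $\mu\in\Gamma_k$ and $V_q(\mu)\ge0$. Denote by $N_i,N_{ij},\dots$ the $\mu$-derivatives of $N^q_s$, evaluated at $s=\mu_k$. Then $N_i>0$ and $N_{ij}>0$ for all $i\ne j$.
\end{lemma}

\begin{proof}
By \eqref{N2} we have $qV_q=\sum_i\mu_iN_i$ and $N_i=N_1+(\mu_1-\mu_i)N_{1i}$. Euler's identity for $N_1$ reads $\sum_{i\ge2}\mu_iN_{1i}=(q-1)N_1-\mu_k\partial_sN_1$. Together these give, at every point of $\Gamma_k$,
\begin{equation}\label{euler}
qV_q=\big(\sigma_1+(q-1)\mu_1\big)N_1-\mu_1\mu_k\,\partial_sN_1-\sum_{i\ge2}\mu_i^2N_{1i},
\end{equation}
where $\partial_sN_1=\gamma_q\mu_k^{q-n-1}\prod_{i\ge2}(\mu_i-\mu_k)$.

Let $k=1$. By \eqref{N1}, $N_{ij}$ is a positive multiple of $N^{q-2}_{\mu_1}(\mu|i,j)$. All terms in the sum defining the latter are nonnegative and the first is positive, so $N_{ij}>0$. Also $\partial_sN_1\ge0$, strictly if $(\mu|1)=0$. Thus \eqref{euler} gives $N_1>0$, and then $N_i\ge N_1>0$.

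Let $k\ge2$ and assume the lemma for $(n-1,k-1,q-1)$. Now $\partial_sN_1=0$ and $N_1=\frac qnV_{q-1}(\mu|1)$. Suppose $N_1\le0$. Since $V_{q-1}((\mu|1)+t\one)>0$ for large $t$, this function vanishes at some $t\ge0$. At $\mu+t\one$ we then have $N_1=0$ and, by induction, $N_{1i}>0$. So \eqref{euler} gives $V_q(\mu+t\one)<0$. This is impossible, because $V_q$ increases in the direction $\one$ by \eqref{shift} and Lemma \ref{signs}. Hence $N_1>0$. By induction $N_{1i}>0$ and $N_{1ij}>0$ for distinct $i,j\ge2$. Finally $N_i\ge N_1$ and $N_{ij}=N_{1j}+(\mu_1-\mu_i)N_{1ij}>0$.
\end{proof}

From now on $k:=\lfloor p_*\rfloor$.

\begin{lemma}\label{bounds}
Let $p_*<q<k+1$. On $\partial\Gamma_k$ we have $V_q\le0$ and $V_{p_*}\le0$. If $X\in\Gb_k$ and $\Pm(X)\ge0$, then
\begin{equation}\label{twobounds}
V_q(X)\le c\,\Pm(X)^q-c^{-1}|X|^q,\qquad V_{p_*}(X)\le c\,\Pm(X)|X|^{p_*-1},
\end{equation}
where $c=c(n,K,q)$.
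\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{signs} and the limit $q\downarrow p_*$. We claim that $V_q<0$ on the compact set
\[
\Sigma:=\Big\{\mu\in\Gb_k:\ \sum_i\mu_i^+=K,\ \sum_i\mu_i^-=1\Big\}.
\]
Otherwise let $\mu$ maximize $V_q$ on $\Sigma$, so that $V_q(\mu)\ge0$. Since $\mu$ has a negative entry, $\mu_k>0$, and Lemma \ref{signs} gives $\mu\in\Gamma_k$. Suppose $\mu_i>\mu_j$, with both entries nonnegative or both negative. Moving them towards each other keeps us in $\Sigma$ and increases $V_q$ at the rate $(\mu_i-\mu_j)N_{ij}$, which is positive by Lemma \ref{schur}. Hence $\mu$ is a positive multiple of a vector $Y$ with $n-m$ entries $1$ and $m$ entries $-\tau_m$, where $1\le m\le n-1$.

Write $\KK=\KK_m(\cdot\,;\tau_m)$. Then $N^t_1(Y)=\KK(t)$ for all $t$. Thus $\KK(q)=V_q(Y)\ge0$, and $\KK(j)=\sigma_j(Y)/\binom nj>0$ for $j=0,\dots,k$. Let $j$ be the least integer larger than $\xi_m$. By (D), $\KK<0$ on $(\xi_m,j]$, so $j\ge k+1$. Since $\xi_m\le p_*<q<k+1$, we get $\KK(q)<0$. This contradiction proves the claim.

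So $V_q<0$ at all nonzero points of $\Gb_k\cap\{\Pm=0\}$. The first bound in \eqref{twobounds} follows by compactness and homogeneity. Letting $q\downarrow p_*$ we also get $V_{p_*}\le0$ on $\Gb_k\cap\{\Pm=0\}$. Given $X$, let $t\ge0$ be the largest number with $X-tI\in\Gb_k\cap\{\Pm\ge0\}$. Then $nt\le\Pm(X)$ and $V_{p_*}(X-tI)\le0$. The second bound now follows from \eqref{shift} and \eqref{growth}.
\end{proof}

\begin{lemma}\label{morse}
Let $k\le q<k+1$, $w\in C^{1,1}(\T)$ and $X:=I+D^2w\in\Gb_k$ a.e. Then $\int_{\T}V_q(X)\,dx\ge1$.
\end{lemma}

\begin{proof}
We may mollify $w$ and multiply it by $1-\eps$, so assume that $w$ is smooth and $X\in\Gamma_k$. Put $l:=n-k\le n-1$. Fix $s>0$, $s\ne1$. By Sard's theorem, for a.e.\ $y$ the proper function
\[
\psi(x)=(1-s)|x|^2/2+w(x)-y\cdot x
\]
on $\R^n$ has finitely many critical points, all nondegenerate. Let $c_j(y)$ be the number of those of index $j$. Consider the pair formed by a very high and a very low sublevel set of $\psi$. It has the homology of a point if $s<1$, and homology only in degree $n$ if $s>1$. The strong Morse inequalities \cite[\S5]{Mi} give
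\[
\sum_{j\le l}(-1)^{l-j}c_j(y)\ge(-1)^l1_{\{s<1\}} .
\]
Now $D\psi+y$ induces a map $\T\to\R^n/(1-s)\mathbb Z^n$. A nonsingular matrix $X-sI$ has index at most $l$ exactly when $\mu_k(X)>s$. Integrating in $y$ and using the area formula, we obtain
\begin{equation}\label{morseineq}
(-1)^l\int_{\T}\det(X-sI)1_{\{\mu_k(X)>s\}}\,dx\ge(-1)^l(1-s)_+^n .
\end{equation}
Choose $0<s_0<\min\{1,\min\mu_k(X)\}$. Since $\gamma_q=(-1)^l|\gamma_q|$, formula \eqref{N1} gives
\[
V_q(X)=N^q_{s_0}(X)+|\gamma_q|\int_{s_0}^\infty s^{q-n-1}(-1)^l\det(X-sI)1_{\{\mu_k(X)>s\}}\,ds .
\]
The first term is a combination of minors of $X$, so its integral over $\T$ is $N^q_{s_0}(I)$. By \eqref{morseineq}, the integral of $V_q(X)$ is at least the value of the same formula at $X=I$. That value is $V_q(I)=1$.
\end{proof}

\subsection{The endpoint comparison estimate}
The Green function of $\T$ is integrable and bounded from below. Hence every $z\in C(\T)$ with $\Delta z\ge-n$ in the sense of distributions satisfies
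\begin{equation}\label{green}
\int_{\T}(\max z-z)\,dx\le c .
\end{equation}

\begin{lemma}\label{periodic}
Let $g\in C^\infty(\T)$ and $0<g\le1$. There is $w\in C^{1,1}(\T)$ such that
\[
\Pm(I+D^2w)\ge c^{-1}\Big(\int_{\T}g\,dx\Big)^{-1/p_*}g\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
\emph{Step 1: An envelope.} Fix $\delta>0$. Let $\mathcal A$ be the set of semiconvex functions $z$ on $\T$ whose pointwise Hessian satisfies
\begin{equation}\label{class}
I+D^2z\in\Gb_k,\qquad\Pm(I+D^2z)\ge e^{\delta z}g\qquad\text{a.e.}
\end{equation}
It contains all sufficiently negative constants and is closed under taking the maximum of two functions. The distributional Hessian of $z$ dominates the pointwise one, and $\Pm\le\tr$. So $\Delta z\ge-n$ and $\int e^{\delta z}g\le n$ for $z\in\mathcal A$. By Jensen's inequality and \eqref{green}, $w:=\sup_{z\in\mathcal A}z$ is finite.

Let $L$ bound the norms of the gradient and Hessian of $\log g$. If $z_1,z_2\in\mathcal A$ and $h\in\R^n$, then
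\[
z_1(\cdot+h)-L|h|/\delta\qquad\text{and}\qquad\tfrac12\big(z_1(\cdot+h)+z_2(\cdot-h)\big)-L|h|^2/\delta
\]
belong to $\mathcal A$. For the second function we use the convexity of $\Gb_k$, the concavity of $\Pm$ and the arithmetic-geometric mean inequality. Hence $\delta w$ is $L$-Lipschitz and $w$ is semiconcave. By Dini's argument, $w$ is a uniform limit of elements of $\mathcal A$.

For $z\in\mathcal A$ and a mollifier $\eta$, convexity and monotonicity give
\[
I+D^2(z*\eta)\in\Gb_k,\qquad\Pm(I+D^2(z*\eta))\ge(e^{\delta z}g)*\eta .
\]
These relations pass to $w$. In particular $\Delta w\ge-n$, which with semiconcavity gives $w\in C^{1,1}$. Removing the mollifier shows that $w\in\mathcal A$.

Put $X:=I+D^2w$, $G:=e^{\delta w}g$ and $D:=\{\Pm(X)=G\}$. We claim that $X\in\partial\Gamma_k$ a.e.\ outside $D$. Otherwise $w$ has a second order Taylor polynomial $T$ at some point $x_0$ where $X\in\Gamma_k$ and $\Pm(X)>G$. Choose $\eps$ small and then $\varrho$ small. The function $P=T+\eps(\varrho^2/2-|x-x_0|^2)$ satisfies \eqref{class} in $B_\varrho(x_0)$ and lies below $w$ near $\partial B_\varrho(x_0)$. Replacing $w$ by $\max\{w,P\}$ in this ball gives an element of $\mathcal A$ that exceeds $w$ at $x_0$, which is impossible.

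\emph{Step 2: Use of two exponents.} Let $M:=e^{\delta\max w}$, so that $G\le Mg$, and let $q:=(p_*+k+1)/2$. Lemmas \ref{bounds} and \ref{morse} at the exponent $q$ give
\[
\int_D|X|^q\,dx\le c\int_DG^q\,dx\le cM^q\int_{\T}g\,dx .
\]
We now use the same lemmas at the exponent $p_*$. By H\"older's inequality and $g\le1$,
\begin{align*}
1\le c\int_DG|X|^{p_*-1}dx
&\le cM\Big(\int_{\T}g\,dx\Big)^{1-\frac{p_*-1}q}\Big(\int_D|X|^q\,dx\Big)^{\frac{p_*-1}q}\\
&\le cM^{p_*}\int_{\T}g\,dx ,
\end{align*}
with $c$ independent of $\delta$ and $g$.

\emph{Step 3: Choice of $\delta$.} The function $\delta(\max w-w)$ is nonnegative and $L$-Lipschitz, and its integral is at most $c\delta$ by \eqref{green}. So it tends to zero uniformly as $\delta\to0$. For small $\delta$ we get $\Pm(X)\ge G\ge Mg/2$, and Step 2 completes the proof.
\end{proof}

\begin{lemma}\label{comp}
Let $B$ be a ball of radius $r$, $p>\nE$ and $f\in L^p(B)$. Let $v$ be the solution given by \textup{(A)} of $\Pm(D^2v)=|f|$ in $B$, $v=0$ on $\partial B$. Then $v\le0$ and
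\[
\fint_B|v|\,dx\le c\,r^2[f]_B ,\qquad c=c(n,K).
\]
\end{lemma}

\begin{proof}
The sign follows from (A). By scaling take $B=B_{1/4}(0)$. By (A) and the embedding $L^p(B)\subset L(p_*,1)(B)$ we may assume $f\in C(\overline B)$.

Let $E\subset\overline B$ be compact and $\eps>0$. Choose $g$ as in Lemma \ref{periodic} with $g=1$ on $E$ and $\int g\le|E|+\eps$, and let $w$ be the corresponding function. For suitable $c$,
\[
v_E:=c(|E|+\eps)^{1/p_*}\big(|x|^2/2-1+w-\max w\big)
\]
is negative on $\overline B$ and satisfies $\Pm(D^2v_E)\ge1_E$. By \eqref{green}, $\|v_E\|_{L^1(B)}\le c(|E|+\eps)^{1/p_*}$.

For $h>0$ let $E_i:=\{|f|\ge ih\}$, where $0\le i\le\max|f|/h$, and put $\underline v:=h\sum_iv_{E_i}$. Since $\Pm$ is superadditive, $\Pm(D^2\underline v)\ge|f|$. By (A) we get $\underline v\le v\le0$. Thus $\|v\|_{L^1(B)}\le ch\sum_i(|E_i|+\eps)^{1/p_*}$. Let $\eps\to0$ and then $h\to0$.
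\end{proof}

\subsection{Decay of the excess}
Lemma \ref{comp} gives no uniform bound on $v$, so solutions are not equicontinuous. The next lemma shows that they are close in $L^1$ to an equicontinuous family.

\begin{lemma}\label{sandwich}
Let $u\in L^1(B_1)$ be an $L^p$-viscosity solution of \eqref{eq} in $B_1$, and let $v$ be as in Lemma \ref{comp}. There is a function $g$ with $u+v\le g\le u-v$ in $B_{1/2}$ and
\[
\|g\|_{C^{0,\beta}(B_{1/2})}\le cM,\qquad M:=\fint_{B_1}|u|\,dx+[f]_{B_1},
\]
where $\beta=\beta(n,K)\in(0,1)$. No assumption on $\omega$ is needed.
\end{lemma}

\begin{proof}
Put $a:=u+v$ and $b:=u-v$, so that $a\le b$. Since $v\in W^{2,p}_\loc$ can be added to test functions, \eqref{ell} gives $\Pp(D^2a)\ge0\ge\Pm(D^2b)$ in the viscosity sense. By (B) and Lemma \ref{comp}, $a\le cM$ and $b\ge-cM$ in $B_{3/4}$.

For $x\in B_{1/2}$ and $\varrho\le1/4$ let $d(\varrho):=\sup_{B_\varrho(x)}a-\inf_{B_\varrho(x)}b$. The functions $\sup_{B_\varrho(x)}a-a$ and $b-\inf_{B_\varrho(x)}b$ are nonnegative supersolutions in $B_\varrho(x)$. Their sum is at least $d(\varrho)$, because $a\le b$. The weak Harnack inequality in (B), applied to both, gives
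\[
d(\varrho)\le c\big(d(\varrho)-d(\varrho/2)\big).
\]
Iterating, we find $d(\varrho)\le cM\varrho^\beta$. So $a(y)-b(x)\le c_1M|x-y|^\beta$ for all $x,y\in B_{1/2}$, with $c_1=c_1(n,K)$. The function
\[
g(x):=\sup_{y\in B_{1/2}}\big(a(y)-c_1M|x-y|^\beta\big)
\]
lies between $a$ and $b$ and has H\"older seminorm at most $c_1M$. It satisfies $|g|\le cM$, since $|\sup_{B_{1/2}}a|\le cM$.
\end{proof}

We measure the excess on $u$ itself, by
\[
E(B_r):=\frac1r\min_{\ell\text{ affine}}\fint_{B_r}|u-\ell|\,dx .
\]

\begin{lemma}\label{decay}
There are $\theta,\sigma\in(0,1/4)$, depending only on $n$ and $K$, such that the following holds. If $u$ is a solution, $B_r\Subset\Omega$ and $\omega(r)\le\theta$, then
\[
E(B_{\sigma r})\le\tfrac12E(B_r)+c\,r[f]_{B_r}.
\]
\end{lemma}

\begin{proof}
The inequality is stable under the limits that define solutions, so let $u$ be an $L^p$-viscosity solution. We rescale to $B_1$, subtract an affine function and divide by a number slightly larger than $E(B_1)+[f]_{B_1}/\theta$. These operations preserve \eqref{ell} and the bound on $\omega$. It remains to find $\sigma$ and $\theta$ such that
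\[
\fint_{B_1}|u|\,dx\le1,\quad[f]_{B_1}\le\theta,\quad\omega(1)\le\theta\qquad\Longrightarrow\qquad E(B_\sigma)\le\tfrac12 .
\]
Fix $\sigma$, and suppose that this fails for $u_j,f_j,F_j$ with $\theta_j\to0$. Let $v_j$ and $g_j$ be given by Lemmas \ref{comp} and \ref{sandwich}. Along a subsequence, $g_j\to h$ uniformly in $B_{1/2}$, where $|h|\le c$, and the averages $(F_j(\cdot,Y))_{B_1}$ converge locally uniformly in $Y$ to an operator $F_\infty(Y)$ satisfying \eqref{ell}. Since $v_j\to0$ in $L^1$, both $u_j$ and $u_j+v_j$ tend to $h$ in $L^1(B_{1/2})$.

We claim that $F_\infty(D^2h)=0$ in the viscosity sense. Suppose that a quadratic polynomial $P$ touches $h$ strictly from above at the center of a ball $B\Subset B_{1/2}$, and that $F_\infty(D^2P)=-2\eta<0$. The functions $e_j:=(F_j(\cdot,D^2P)+\eta)^+$ are uniformly bounded and tend to zero in $L^1$, hence in $L^n$. By (A), the solutions of $\Pp(D^2\psi_j)=-e_j$ in $B$, $\psi_j=0$ on $\partial B$, tend to zero uniformly. By \eqref{ell},
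\[
F_j\big(x,D^2(P+\psi_j-v_j)\big)\le-\eta-|f_j|\le f_j-\eta\qquad\text{a.e.\ in }B .
\]
So $u_j+v_j-P-\psi_j$ has no local maximum in $B$, and it is therefore at most $\max_{\partial B}(g_j-P)$. In the limit, $h-P\le\max_{\partial B}(h-P)<0$ in $B$, a contradiction. The supersolution property is proved in the same way with $u_j-v_j$.

By (C), the excess of $h$ on $B_\sigma$ is at most $c\sigma^{\alpha_0}$. This is less than $1/2$ if $\sigma=\sigma(n,K)$ is small, which contradicts $u_j\to h$ in $L^1(B_{1/2})$.
\end{proof}

\subsection{Laminates}
A \emph{laminate starting at $X$} is the final value $Z$ of a finite martingale in $\mathcal S(n)$ that starts at $X$ and in which each step splits a matrix into two that differ by a multiple of some $e\otimes e$. We recall how laminates are realized by Hessians; compare \cite{AFS}. Let $|Z|\le C$ and let $Q$ be a cube. Then there are $\varphi_j\in C_c^\infty(Q)$ such that
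\begin{equation}\label{realize}
\begin{gathered}
\|\varphi_j\|_{C^1}\to0,\qquad|X+D^2\varphi_j|\le C+1,\\
X+D^2\varphi_j\to Z\ \text{ in law on }(Q,dx/|Q|).
\end{gathered}
\end{equation}
Indeed, for one splitting take $\chi(x)j^{-2}h(jx\cdot e)$. Here $\chi$ is a cutoff function, and $h$ is smooth and periodic, with $h''$ lying between the two required values and equal to them on nearly the right proportions of a period. Then repeat on the open sets where the Hessian equals one of the two new matrices.

Suppose that $\XX\not\subset L(p_*,1)$. Then $\XX\ne L^\infty$, and therefore
\begin{equation}\label{small}
\|1_{(0,s)}\|_\XX\to0\qquad\text{as }s\to0 .
\end{equation}

\begin{lemma}\label{lam}
Let $\XX\not\subset L(p_*,1)$, $Q=(0,1)^n$ and $\eps>0$. There is $\varphi\in C_c^\infty(Q)$ with $\|\Pm(I+D^2\varphi)\|_{\XX,Q}\le\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: A Markov chain.} Choose $m$ with $\xi_m=p_*$ and put $\tau:=\tau_m$. Let $Y_t\in\{1,-\tau\}^n$, $t\ge0$, be the right-continuous Markov chain with $Y_0=\one$ and independent coordinates. Each coordinate jumps from $1$ to $-\tau$ at rate $1/(1+\tau)$, and back at rate $\tau/(1+\tau)$. On functions that are affine in each variable the generator acts as $-\sum_i\mu_i\partial_i$. In particular, each coordinate of $e^tY_t$ is a martingale. Let $\zeta$ be the first time at which $m$ coordinates are negative. Then $\Pm(\diag Y_\zeta)=0$.

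At a state with $j$ negative coordinates, $N_1^{p_*}$ equals $\KK_j(p_*;\tau)$. This is zero for $j=m$, and it is positive for $j<m$ by the interlacing in (D). By \eqref{N1} and \eqref{N2}, the generator maps $N_1^{p_*}$ to $-p_*N_1^{p_*}$ at every state with a coordinate equal to $1$. So $e^{p_*t}N_1^{p_*}(Y_t)$, stopped at $\zeta$, is a martingale, and
\begin{equation}\label{tail}
\mathbb P(\zeta>l)\le s_l:=c_0e^{-p_*l}\qquad\text{for some }c_0=c_0(n,K)\ge1 .
\end{equation}

\emph{Step 2: Superposition.} Let $g\not\equiv0$ be bounded, nonnegative and nonincreasing on $(0,1)$. Extend it by zero to $[1,\infty)$. For integers $1\le l\le L$ put
\[
\vartheta_l:=e^{-l}\big(g(s_l)-g(s_{l-1})\big)\ge0,\qquad\Theta:=\sum_{l=1}^L\vartheta_l,\qquad
Z:=\sum_{l=1}^L\vartheta_le^{l\wedge\zeta}\diag Y_{l\wedge\zeta}.
\]
Summation by parts gives, for $L$ large,
\[
\Theta\ge(1-e^{-1})\sum_{l=1}^Le^{-l}g(s_l)\ge c^{-1}\int_0^1g(s)s^{1/p_*-1}ds\ge c^{-1}\|g\|_{L(p_*,1)} .
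\]
The terms of $Z$ with $l\ge\zeta$ add up to a nonnegative multiple of $\diag Y_\zeta$, on which $\Pm$ vanishes. Hence
\[
|\Pm(Z)|\le c\,\Phi,\qquad\Phi:=\sum_{l=1}^L\big(g(s_l)-g(s_{l-1})\big)1_{\{\zeta>l\}} .
\]
If $\Phi>g(s)$, then $\zeta>l$ for some $l$ with $s_l<s$. By \eqref{tail} this has probability less than $s$, so $\Phi^*\le g$. We conclude that
\[
\|\Pm(Z/\Theta)^*\|_\XX\le c\,\|g\|_\XX\big/\|g\|_{L(p_*,1)} .
\]
Taking for $g$ a high truncation of a nonincreasing element of $\XX\setminus L(p_*,1)$, we make the right-hand side smaller than $\eps/2$.

\emph{Step 3: Realization.} For $J\in\mathbb N$ let $t_i:=i/J$. Let $\zeta_J$ be the first of these times at which at least $m$ coordinates are negative. Consider
\[
Z_i:=\sum_{l=1}^L\vartheta_le^{t_i\wedge l\wedge\zeta_J}\diag Y_{t_i\wedge l\wedge\zeta_J},\qquad0\le i\le JL .
\]
The increment $Z_{i+1}-Z_i$ equals $\diag(e^{t_{i+1}}Y_{t_{i+1}}-e^{t_i}Y_{t_i})$ times a factor known at time $t_i$. Revealing the coordinates one at a time shows that $Z_{JL}$ is a laminate starting at $\Theta I$. As $J\to\infty$ these laminates are uniformly bounded and converge almost surely to $Z$.

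By \eqref{realize} there are $\varphi_j\in C_c^\infty(Q)$ such that $I+D^2\varphi_j$ is uniformly bounded and converges in law to $Z/\Theta$. The rearrangements of $\Pm(I+D^2\varphi_j)$ then converge boundedly and a.e.\ to $\Pm(Z/\Theta)^*$. By Egorov's theorem and \eqref{small} they converge in $\XX$.
\end{proof}

\subsection{Mapping properties of the potential}
We normalize the Lorentz norms by $\|f\|_{L(q,1)}=\int_0^\infty|\{|f|>t\}|^{1/q}dt$. These are norms, so $f\mapsto\PP^f$ is sublinear. Write $\bar q:=nq/(n-q)$.

\begin{lemma}\label{mapping}
The map $f\mapsto\PP^f(\cdot,\infty)$ is bounded from $L(n,1)$ to $L^\infty$, from $L(p_*,1)$ to $L(\bar p_*,\infty)$, and from $L(q,\gamma)$ to $L(\bar q,\gamma)$ for $p_*<q<n$, $0<\gamma\le\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Since $p_*<n$, for every set $A$ we have
\[
\PP^{1_A}(x,\infty)\le\int_0^\infty\min\Big\{\mathcal M1_A(x),\frac{|A|}{|B_\varrho|}\Big\}^{1/p_*}d\varrho
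\le c|A|^{1/n}\big(\mathcal M1_A(x)\big)^{1/\bar p_*}.
\]
The right-hand side is at most $c|A|^{1/n}$. By the weak $(1,1)$ inequality, its norm in $L(\bar p_*,\infty)$ is at most $c|A|^{1/p_*}$. Now $\PP^f=\int_0^\infty\PP^{1_{\{|f|>t\}}}dt$, and $L(\bar p_*,\infty)$ is normable. This proves the first two assertions. The third follows from the Marcinkiewicz interpolation theorem \cite[\S1.4]{Gr}.
\end{proof}

\section{Proof of results}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\theta$ and $\sigma$ from Lemma \ref{decay}, and define
\[
G(x,\varrho):=\frac{n+2}{\varrho^2}\fint_{B_\varrho(x)}u(y)(y-x)\,dy .
\]
Then $G(\cdot,\varrho)=D(u*\eta_\varrho)$, where $\eta_\varrho$ is the probability density proportional to $(\varrho^2-|y|^2)_+$. For affine $u$ we have $G=Du$. Consequently
\begin{equation}\label{slopes}
|G(x_1,\varrho_1)-G(x_2,\varrho_2)|\le cE(B_\varrho)
\end{equation}
whenever the balls $B_{\varrho_i}(x_i)$ lie in $B_\varrho$ and $\varrho_1,\varrho_2\ge\sigma\varrho$.

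Let $B_r(x)\Subset\Omega$, $r\le R$ and $r_i:=\sigma^ir/2$. For $\varrho\in[r_i,2r_i]$ we have $[f]_{B_{r_i}(x)}\le2^n[f]_{B_\varrho(x)}$, and these intervals are disjoint. Hence $\sum_ir_i[f]_{B_{r_i}(x)}\le c\,\PP^f(x,r)$. Summing the inequalities of Lemma \ref{decay} gives
\begin{equation}\label{sum}
\sum_{i\ge0}E(B_{r_i}(x))\le cE(B_r(x))+c\,\PP^f(x,r).
\end{equation}
Suppose $\PP^f(x,r)<\infty$. By \eqref{slopes} and \eqref{sum}, the limit $G(x):=\lim_{\varrho\to0}G(x,\varrho)$ exists, and
\begin{equation}\label{point}
|G(x)-G(x,r)|\le\sup_{\varrho\le r}|G(x,\varrho)-G(x,r)|\le cE(B_r(x))+c\,\PP^f(x,r).
\end{equation}
By Lemma \ref{mapping} the right-hand side is locally integrable in $x$ for small fixed $r$. Dominated convergence gives $G(\cdot,\varrho)\to G$ in $L^1_\loc$. So $u\in W^{1,1}_\loc(\Omega)$ and $Du=G$ a.e.

Next let $2\varrho\le r$. We apply \eqref{point} on $B_\varrho(y)$ for $y\in B_\varrho(x)$, and then use \eqref{slopes} and Lemma \ref{mapping} for $f1_{B_{2\varrho}(x)}$. This gives
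\begin{equation}\label{osc}
\begin{aligned}
\fint_{B_\varrho(x)}|Du-G(x,\varrho)|\,dy&\le cE(B_{2\varrho}(x))+c\fint_{B_\varrho(x)}\PP^f(y,\varrho)\,dy\\
&\le cE(B_{2\varrho}(x))+c\varrho[f]_{B_{2\varrho}(x)} .
\end{aligned}
\end{equation}
If $\PP^f(x,r)<\infty$, the right-hand side tends to zero with $\varrho$, by \eqref{sum}. Thus $x$ is a Lebesgue point of $Du$, with value $G(x)$. Finally, both $|G(x,r)|$ and $E(B_r(x))$ are bounded by the last term of \eqref{mainest}. So \eqref{mainest} follows from \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Let $\alpha:=\log2/\log(1/\sigma)$. Iterating Lemma \ref{decay} gives, for $\varrho\le r$,
\begin{equation}\label{iter}
E(B_\varrho(x))\le c\Big(\frac\varrho r\Big)^\alpha E(B_r(x))+c\sup_{t\le r/2}t[f]_{B_t(x)} ,
\end{equation}
and the supremum is at most $c\,\PP^f(x,r)$. Take $\varrho=|x-y|\le r/2$. By \eqref{point} on $B_\varrho(x)$ and on $B_\varrho(y)$, together with \eqref{slopes},
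\[
|Du(x)-Du(y)|\le cE(B_{2\varrho}(x))+c\,\PP^f(x,\varrho)+c\,\PP^f(y,\varrho).
\]
Now \eqref{iter} and Poincar\'e's inequality give \eqref{modulus}. Continuity follows by choosing first $r$ and then $|x-y|$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{opt}]
If $\XX\subset L(p_*,1)$, the inclusion is continuous, and \eqref{Xest} follows from Theorem \ref{main}. Assume from now on that $\XX\not\subset L(p_*,1)$.

\emph{Step 1: The examples.} Let $d:=1+(n-1)/K>1$ and $0<\varrho<1/4$. Let $U_\varrho\in C^{1,1}_\loc(\R^n)$ be the radial function that vanishes on $\partial B_1$ and satisfies
\[
DU_\varrho(x)=\frac x\varrho\min\Big\{1,\Big(\frac\varrho{|x|}\Big)^d\Big\}.
\]
In $B_\varrho$ its Hessian is $I/\varrho$. Outside $B_\varrho$ the eigenvalues are proportional to $(1,\dots,1,1-d)$, so $\Pm(D^2U_\varrho)=0$ there. We have $|DU_\varrho(2\varrho e_1)|=2^{1-d}$, while dominated convergence gives
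\begin{equation}\label{vanish}
\|DU_\varrho\|_{L^q(B_2)}\to0\qquad\text{as }\varrho\to0 .
\end{equation}
Given $\eps>0$, take $\varphi$ from Lemma \ref{lam} and put
\[
U_{\varrho,j}(x):=U_\varrho(x)+\varrho^{-1}j^{-2}\sum_z\varphi(jx-z),\qquad f_j:=\Pm(D^2U_{\varrho,j}).
\]
The sum runs over the $z\in\mathbb Z^n$ with $(z+Q)/j\subset B_\varrho$. As $j\to\infty$, $U_{\varrho,j}\to U_\varrho$ in $C^1$. The functions $f_j$ vanish outside $B_\varrho$ and are bounded uniformly in $j$. The part of $B_\varrho$ not covered by the cubes has measure tending to zero. So \eqref{small} gives $\limsup_j\|f_j\|_{\XX,B_\varrho}\le\eps/\varrho$.

\emph{Step 2: Proof of \textup{(i)}.} Apply \eqref{Xest} to $u=U_{\varrho,j}(\cdot+2\varrho e_1)$. The integrand in the first term vanishes for $t\le\varrho$. For $t\ge\varrho$ it is at most $\|f_j\|_{\XX,B_\varrho}$, since $|B_t|\ge|B_\varrho|$. Letting $j\to\infty$ we find
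\[
2^{1-d}\le c\,\eps/\varrho+c\|DU_\varrho\|_{L^q(B_2)} .
\]
By \eqref{vanish} this is false if we choose first $\varrho$ and then $\eps$ small.

\emph{Step 3: Proof of \textup{(ii)}.} Take $\XX=L^{p_*}$, which is not contained in $L(p_*,1)$ because $p_*>1$. For each fixed $t>0$, periodicity gives
\[
\limsup_j\,\sup_x\Big(\fint_{B_t(x)}|f_j|^{p_*}dy\Big)^{1/p_*}\le\frac\eps\varrho\min\{1,(\varrho/t)^{n/p_*}\}.
\]
The suprema are bounded by a multiple of $\min\{1,t^{-n/p_*}\}$, independently of $j$. Hence $\limsup_j\sup_x\II_{p_*}^{f_j}(x,\infty)\le c\eps$. Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. Then
\[
|\Pm(D^2(\chi U_{\varrho,j}))-f_j|\le c\varrho^{d-1}1_{B_1}.
\]
Choosing $\varrho$, $\eps$ and $j$ suitably, we obtain for each $l\ge1$ a function $W_l\in C^{1,1}$, supported in $B_1$, such that
\[
\|DW_l\|_{L^\infty}\ge1,\qquad\sup_x\II_{p_*}^{\Pm(D^2W_l)}(x,\infty)\le4^{-l}.
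\]
Both quantities are invariant under the scaling $W\mapsto sW((\cdot-x_0)/s)$, while the $W^{2,p}$ norm tends to zero with $s$ if $p<n$. So we can choose disjoint balls $B_{s_l}(x_l)\subset B_{1/2}$ such that
\[
u:=\sum_l2^ls_lW_l\big((\cdot-x_l)/s_l\big)
\]
converges in $W^{2,p}$ for every $p<n$. Its gradient is unbounded. The $l$-th term contributes at most $2^{-l}$ to $\II_{p_*}^f(x,r)$, and also at most $C_lr$, since its Hessian is bounded. Thus $\II_{p_*}^f(x,r)\to0$ uniformly as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Suppose $\{F=0\}=\{X:\tr(AX)=0\}$. This set contains no $e\otimes e\ne0$, so we may take $A$ positive definite. Both $|F(X)|$ and $|\tr(AX)|$ are comparable to the number $|t|$ for which $F(X-tI)=0$. So \eqref{riesz} follows from the linear case.

Suppose now that $\{F=0\}$ is not a hyperplane. Let $H(X)$ be the infimum of $\mathbb E|F(Z)|$ over all laminates $Z$ starting at $X$. Then $0\le H\le|F|$, and $H$ is Lipschitz, positively $1$-homogeneous and convex in every direction $e\otimes e$. By \cite[Theorem 1.1]{KK}, a positively $1$-homogeneous function that is convex along a spanning cone of directions has a linear minorant touching it at any given point of that cone. Put $P:=e_1\otimes e_1$. We obtain linear functions $L_\pm\le H$ with $L_\pm(\pm P)=H(\pm P)$. By \eqref{ell}, every matrix can be written as $X=X_0+tP$, where $F(X_0)=0$ and $t$ has the sign of $F(X)$. Note that $L_\pm(X_0)\le0$.

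If both $H(P)$ and $H(-P)$ were positive, we would get $\{L_+>0\}\subset\{F>0\}$ and $\{L_->0\}\subset\{F<0\}$. These two open half-spaces would be disjoint, hence opposite, and $\{F=0\}$ would be their common boundary. So one of the two values is zero. Replacing $F(X)$ by $-F(-X)$ if necessary, we may assume $H(P)=0$. Then $t\mapsto H(X_0+tP)$ is convex, vanishes at $0$, and is bounded for $t\ge0$. Hence $H=0$ on $\{F\ge0\}$.

Let $u_0:=U_\varrho(\cdot+2\varrho e_1)$, with $U_\varrho$ as in the previous proof. Then $F(D^2u_0)\ge\Pm(D^2u_0)\ge0$, and $D^2u_0$ is bounded and piecewise continuous. Fix $\eta>0$. Cover $B_1\setminus\overline{B_\eta}$, up to a set of small measure, by finitely many disjoint cubes contained in it, on each of which $D^2u_0$ is nearly constant. On each cube use $H=0$ and \eqref{realize}. We obtain functions $u_j\to u_0$ in $C^1$ that equal $u_0$ in $B_\eta$ and satisfy $F(D^2u_j)\to0$ in $L^1(B_1\setminus B_\eta)$. Since $\mathbf I_1^f(0,1)\le c\int_{B_1}|f(y)||y|^{1-n}dy$, estimate \eqref{riesz} would give
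\[
2^{1-d}\le c\,\eta\|D^2u_0\|_{L^\infty}+c\|DU_\varrho\|_{L^1(B_2)} .
\]
Letting $\eta\to0$ and then $\varrho\to0$, we contradict \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
For small fixed $r$, the last term of \eqref{mainest} is locally bounded in $x$. The Lorentz estimates therefore follow from Lemma \ref{mapping}. The BMO and VMO assertions follow by inserting \eqref{iter} in \eqref{osc}.
\end{proof}

\begin{remark}[Existence]\label{exist}
Let $\Omega=B$ be a ball, $\omega(R)\le\theta$, $f\in L(p_*,1)(B)$ and $\psi\in C(\partial B)$. Let $f_j$ be the truncation of $f$ at height $j$. By \cite{CKLS} there is an $L^n$-viscosity solution $u_j\in C(\overline B)$ with datum $f_j$ and boundary values $\psi$. The maximum principle gives $|u_j|\le\max|\psi|+|v_j|$, with $v_j$ as in Lemma \ref{comp}. So $(u_j)$ is bounded in $L^1(B)$. By \eqref{mainest} and Lemma \ref{mapping} it is bounded in $W^{1,1}_\loc(B)$. A subsequence converges in $L^1_\loc$ to a solution with datum $f$.
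\end{remark}

\begin{remark}[The maximum principle at the endpoint]\label{abp}
Let $u$ be an $L^p$-viscosity solution of \eqref{eq}, with no assumption on $\omega$, and put $E_0(B):=\fint_B|u-(u)_B|$. Lemmas \ref{comp} and \ref{sandwich} give
\[
E_0(B_{sr})\le cs^\beta E_0(B_r)+cs^{-n}r^2[f]_{B_r}\qquad\text{for }s\le1/2 .
\]
Fixing $s$ small and summing as in \eqref{sum}, we get
\[
|u(x)|\le c\int_0^r\varrho\,[f]_{B_\varrho(x)}\,d\varrho+c\fint_{B_r(x)}|u|\,dy .
\]
Assume $p_*\ne n/2$ and let $p_0:=\max\{p_*,n/2\}$. By Fubini's theorem the first term is at most $cr^{2-n/p_0}\|f\|_{L(p_0,1)}$. Now let $\Omega$ be bounded, and apply this estimate to the function $v$ of Lemma \ref{comp} on a ball of radius $3\diam\Omega$ centered in $\Omega$. If $z\in W^{2,p}_\loc(\Omega)\cap C(\overline\Omega)$ and $\Pp(D^2z)\ge-|f|$, with $f\in L^p(\Omega)$ and $p>\nE$, then (A) applied to $z+v$ gives
\[
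\sup_\Omega z\le\sup_{\partial\Omega}z+c\,(\diam\Omega)^{2-n/p_0}\|f\|_{L(p_0,1)(\Omega)} .
\]
This is the endpoint form of \cite[Theorem 1.2]{CTW}.
\end{remark}

\end{document}
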